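# Short proofs for the fair allocation of indivisible goods and chores

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the division of indivisible items that an agent may like or dislike. Aziz, Caragiannis, Igarashi and Walsh showed that two agents with additive utilities always have a Pareto-optimal allocation that is envy-free up to one item, and that it can be found in quadratic time. We give a short, self-contained proof that treats goods and chores alike and yields a faster algorithm. We also give short proofs for their double round robin algorithm and for their two theorems on connected allocations.

## 1 Introduction

Suppose that two flatmates are moving out. They must share the furniture, the last cleaning jobs, and a cat that only one of them likes. It is natural to begin by separating what both want, what neither wants, and what they disagree about. Proofs about such problems often begin in the same way, and the resulting cases then recur at every step.

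In this paper, we show that this separation is unnecessary for the results of Aziz et al. (2022). We keep their theorem numbers. Our principal target is Theorem 2, the only one that they call a main theorem, but we treat all four. In particular:

- We obtain envy-freeness up to one item (EF1) from one fixed picking sequence, with no partition of the items and no rule for passing. The double round robin algorithm is a special case (Theorem 1). Its published running time needs a qualification, given in Remark 1.
- For two agents, we obtain EF1 and Pareto-optimality (PO) from one chain of three inequalities and one minimal index (Theorem 2). For $m$ items, the running time falls from $O(m^2)$ to $O(m\log m)$, and to $O(m)$ with median selection.
- We find a connected allocation of a path that is proportional up to one item by a direct induction, with no fractional allocation and no rounding. The same induction divides a mixed cake (Theorems 3 and 4).

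The proofs of the theorems invoke no earlier result on fair division.

### 1.1 Related Work

Aziz et al. (2022) prove Theorem 2 by adapting the Adjusted Winner rule of Brams and Taylor (1996). They divide the items into four classes and establish PO by an exchange argument over sets of goods and chores. They then establish EF1 in two cases, according to whether the last item moved is a good or a chore. We keep their order of transfers and their idea of examining the bundles without the transferred item. We replace the stopping rule and the analysis.

Dummy items and the reversal of the picking order are also their ideas. Comparing picks one round apart is the standard analysis of round robin (see Caragiannis et al., 2019). For connected allocations, Aziz et al. combine two versions of the moving knife of Dubins and Spanier (1961) and round the result by a case analysis. We borrow their step of dismissing agents whose total utility is negative. Discrete moving knives for goods appear in Suksompong (2019) and Bei et al. (2022).

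**Subsequent Work.** The argument closest to our proof of Theorem 2 is that of Shoshan et al. (2023), who prove a generalization with capacity constraints. They walk through allocations that maximize a weighted sum of utilities, and observe that the common part of two neighbouring allocations has no envy cycle. We use both ideas. Their walk is built from matchings, exchangeable pairs and difference ratios, with lemmas showing that each exchange preserves optimality. Here the walk is read off from the zeros of $m$ affine functions. Searching among the common parts themselves then removes the final case distinction.

Garg and Sharma (2024) use Fisher markets to prove Theorem 2 with unequal entitlements and fractional Pareto-optimality. Chakraborty et al. (2021) give a weighted Adjusted Winner rule for goods, and for strictly positive utilities our stopping rule is essentially theirs. Wu et al. (2023) transfer that result to chores by swapping the two bundles. One can extend this reduction to mixed items, but must then set aside the items of disputed or zero value, verify the reduction, and still prove the theorem for goods. Our proof needs neither prices nor a reduction.

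Bhaskar et al. (2021) prove the existence of EF1 allocations for a wider class of utilities, using two kinds of envy-cycle elimination.

## 2 The Model and Fairness Concepts

There is a set $N=\{1,\dots,n\}$ of agents and a set $O$ of $m\ge1$ items. Agent $i$ has a utility $u_i(o)\in\mathbb R$ for each item $o$. Utilities are *additive*: $u_i(X)=\sum_{o\in X}u_i(o)$. An *allocation* $\pi$ partitions $O$ into possibly empty bundles $\pi(1),\dots,\pi(n)$. Agent $i$ *envies* $j$ if $u_i(\pi(i))<u_i(\pi(j))$. We write $\pi-o$ for the bundles that remain when item $o$ is deleted, and define envy there in the same way.

**Definition 1 (EF1).** An allocation $\pi$ is *EF1* if, whenever $i$ envies $j$ in $\pi$, there is an item $o$ such that $i$ does not envy $j$ in $\pi-o$.

**Definition 2 (PO).** An allocation is *PO* if no other allocation is at least as good for every agent and strictly better for some agent.

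Running times count arithmetic operations and comparisons.

## 3 Finding an EF1 Allocation

With enough worthless items on the table, the agents separate the goods from the chores by their own choices. It is enough to reverse the picking order halfway through.

> **Algorithm 1: Padded Round Robin**
>
> 1. Add dummy items, worth $0$ to everyone, until there are $2mn$ items.
> 2. Play $m$ rounds in the order $n,\dots,1$, and then $m$ rounds in the order $1,\dots,n$. On her turn, an agent takes any favourite remaining item.
> 3. Discard the dummies.

**Theorem 1.** *For additive utilities, every output of Algorithm 1 is EF1. After each agent has sorted the items, which takes her $O(m\log m)$ time, the algorithm runs in $O(mn)$ time.*

*Proof.* Fix distinct agents $i$ and $j$. Let $a_t$ and $b_t$ be $i$'s utilities for the items taken in round $t$ by $i$ and by $j$, respectively. Then $a_t\ge b_s$ whenever $t<s$, and $a_t\ge b_t$ in the rounds where $i$ precedes $j$.

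There are at least $mn$ dummies, so one is available at every turn of the first half. Hence $a_m\ge0$. Also $b_{m+1}\le0$, since otherwise $a_1,\dots,a_m,b_{m+1}$ would all be positive, although there are only $m$ real items.

If $i$ precedes $j$ in the first half, comparing term by term gives
$$(a_1+\dots+a_m)+0+(a_{m+1}+\dots+a_{2m-1})\ \ge\ (b_1+\dots+b_m)+b_{m+1}+(b_{m+2}+\dots+b_{2m}).$$
So $i$ does not envy $j$ once her own last pick is deleted. Otherwise $i$ precedes $j$ in the second half, and
$$(a_1+\dots+a_{m-1})+a_m+(a_{m+1}+\dots+a_{2m})\ \ge\ (b_2+\dots+b_m)+0+(b_{m+1}+\dots+b_{2m}).$$
So $i$ does not envy $j$ once $j$'s first pick is deleted. Discarding dummies changes no utility, so the output is EF1.

There are $2mn$ turns, and each agent scans her sorted list of real items once. This gives the running time. ∎

The *double round robin algorithm* of Aziz et al. separates the set $O^+$ of items that someone values positively from the set $O^-$ of the others. It pads $O^-$ with dummies to the next multiple of $n$ and allocates it by round robin in the order $1,\dots,n$. It allocates $O^+$ in the order $n,\dots,1$, where an agent passes if she values no remaining item positively.

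**Corollary 1.** *The double round robin algorithm returns an EF1 allocation.*

*Proof.* Its two phases use disjoint items, and each lasts at most $m$ rounds. Play the $O^+$ phase first, with passes replaced by dummy picks. Insert further dummy picks between the phases so that each fills $m$ rounds. Every pick is now a favourite among all remaining items, so this is a run of Algorithm 1. ∎

**Remark 1.** Aziz et al. state the running time as $O(\max\{m\log m,mn\})$. Their proof also sorts the items for every agent, but charges $O(m\log m)$ for all this sorting. Theorem 1 gives that bound if the agents sort in parallel or report rankings. On one processor with unsorted input, both their argument and ours give $O(mn\log m)$, and we claim no more. Even for ordinary round robin, the best worst-case bound that we know is $O(mn\log(m/n))$, for $m\ge 2n$ (Li et al., 2024).

## 4 Finding an EF1 and PO Allocation

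We now come to the main theorem.

**Theorem 2.** *Two agents with additive utilities always have an allocation that is EF1 and PO. One can be computed in $O(m\log m)$ time.*

Let agents 1 and 2 hold disjoint bundles $A$ and $B$, which need not cover $O$. We say that a number $\lambda>0$ *supports* $(A,B)$ if
$$\lambda u_1(o)\ge u_2(o)\ \text{ for all } o\in A,\qquad \lambda u_1(o)\le u_2(o)\ \text{ for all } o\in B.$$
Deleting an item preserves support.

**Lemma 1.** *In a supported pair $(A,B)$, at most one agent is envious. A supported allocation is PO.*

*Proof.* If agent 1 is envious, then
$$u_2(A)\le\lambda u_1(A)<\lambda u_1(B)\le u_2(B),\tag{1}$$
so agent 2 is not. A supported allocation maximizes $\lambda u_1(A)+u_2(B)$ item by item, and a Pareto improvement would increase this sum. ∎

The algorithm lets $\lambda$ grow from $0$ to $\infty$. On this range, the affine function $\lambda u_1(o)-u_2(o)$ either has constant sign or changes sign once, at $u_2(o)/u_1(o)$.

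> **Algorithm 2: Weight Sweep**
>
> 1. Let $o_1,\dots,o_r$ be the items whose functions change sign, ordered by their zeros $0<\lambda_1\le\dots\le\lambda_r$.
> 2. Give agent 1 the items with $\lambda u_1(o)\ge u_2(o)$ for all small $\lambda>0$, and give agent 2 the rest. Call this allocation $\pi_0$.
> 3. For $t=1,\dots,r$: if agent 1 would not be envious with $o_t$ deleted, stop; otherwise move $o_t$ from its holder to the other agent.
> 4. Return the current allocation.

*Proof of Theorem 2.* Let $\pi_t$ be $\pi_0$ with $o_1,\dots,o_t$ moved, and put $\lambda_0=0$ and $\lambda_{r+1}=\infty$. Each item changes hands at the zero of its function, so $\pi_t$ is supported by every positive real $\lambda$ with $\lambda_t\le\lambda\le\lambda_{t+1}$. Letting $\lambda\to0$ and $\lambda\to\infty$ in the definition of support gives
$$u_2(\pi_0(1))\le0\le u_2(\pi_0(2)),\qquad u_1(\pi_r(2))\le0\le u_1(\pi_r(1)).\tag{2}$$

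Now consider the supported pairs
$$\rho_0=\pi_0,\qquad \rho_t=\pi_{t-1}-o_t=\pi_t-o_t\quad(1\le t\le r),\qquad \rho_{r+1}=\pi_r .$$
Let $k\ge0$ be least such that agent 1 is not envious in $\rho_{k+1}$. It exists by (2), and the algorithm returns $\pi_k$. Agent 2 is not envious in $\rho_k$: this follows from (2) if $k=0$, and from minimality and Lemma 1 otherwise. Both $\rho_k$ and $\rho_{k+1}$ arise from $\pi_k$ by deleting at most one item, so $\pi_k$ is EF1. It is PO by Lemma 1.

Sorting takes $O(m\log m)$ time. The rest takes $O(m)$ time if we maintain agent 1's utilities for the two bundles. ∎

**Example 1.** Consider the following five items.

| | $o_1$ | $o_2$ | $o_3$ | $o_4$ | $o_5$ |
|---|---|---|---|---|---|
| $u_1$ | 4 | −3 | 2 | −1 | 1 |
| $u_2$ | 1 | −3 | 4 | −3 | −2 |
| sign change at | 1/4 | 1 | 2 | 3 | none |

Initially agent 1 holds $\{o_2,o_4,o_5\}$. With $o_1$ deleted, she values her bundle at $-3$ and the other at $2$, so $o_1$ moves to her. With $o_2$ deleted, the values are then $4$ and $2$, so the algorithm stops. Agent 2 receives $o_3$ and agent 1 receives the rest.

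The next two remarks give strengthenings that are not needed for the theorem.

**Remark 2 (Linear time).** The proof needs only some $k$ such that agent 2 is not envious in $\rho_k$ and agent 1 is not envious in $\rho_{k+1}$. Bisection finds one. Start with $(\ell,h)=(0,r+1)$. While $h-\ell>1$, let $t=\lfloor(\ell+h)/2\rfloor$; set $\ell=t$ if agent 1 is envious in $\rho_t$, and $h=t$ otherwise. By (2) and Lemma 1, the final $\ell$ is a suitable $k$.

Sorting can now be avoided. Break ties between zeros by item index. Store the unordered set $\{o_{\ell+1},\dots,o_{h-1}\}$ and agent 1's utilities for the bundles of $\pi_\ell$. An element of any given rank among $s$ elements can be found in $O(s)$ time (Blum et al., 1973). So a step costs $O(h-\ell)$, and the total time is $O(m)$.

**Remark 3 (Entitlements).** Given entitlements $w_1,w_2>0$, say that $i$ envies $j$ if $u_i(\pi(i))/w_i<u_i(\pi(j))/w_j$. Divide the first two terms of (1) by $w_1$ and the last two by $w_2$. The rest of the proof is unchanged. Moreover, a supported allocation maximizes the weighted sum among fractional allocations too, so it is fractionally Pareto-optimal. This reproves the two-agent theorem of Garg and Sharma (2024).

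## 5 Finding a Connected PROP1 Allocation

Now let the items lie on a path, in the order $o_1,\dots,o_m$. An allocation is *connected* if every bundle is a subpath, possibly empty. It is *PROP1$_{outer}$* if, in addition, each agent $i$ has a subpath $Q$ that differs from her bundle by at most one item and satisfies $u_i(Q)\ge u_i(O)/n$.

The associated *mixed cake* is the interval $[0,m]$, with the utility $u_i(o_j)$ spread uniformly over $[j-1,j]$. A division of it into possibly empty intervals, one per agent, is *proportional* if each agent $i$ receives utility at least $u_i(O)/n$.

**Theorem 3.** *Every mixed cake has a proportional division into intervals, computable in polynomial time.*

**Theorem 4.** *For additive utilities, every path has a connected PROP1$_{outer}$ allocation, computable in polynomial time.*

*Proof of Theorems 3 and 4.* We divide an arbitrary subinterval or subpath $R$, with shares $u_i(R)/n$, by induction on $n$. A single agent takes all of $R$.

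Suppose that some but not all agents have $u_i(R)<0$. Give them nothing, which exceeds their shares, and apply induction to the others. The others' shares can only grow when there are fewer agents.

Otherwise, the totals $u_i(R)$ are all nonnegative or all negative. For a prefix $P$ of $R$, put
$$f(P)=\max_{i}\bigl(u_i(P)-u_i(R)/n\bigr).$$
Then $f(\emptyset)\le0\le f(R)$ or $f(R)\le0\le f(\emptyset)$, respectively. So there are prefixes $P$ and $Q$ with
$$f(P)\le0\le f(Q),$$
where $P=Q$ for the cake, by continuity, and $P$ and $Q$ differ by at most one item for the path.

Give $P$ to an agent $j$ who attains the maximum in $f(Q)$. Her requirement is met because $u_j(Q)\ge u_j(R)/n$. Since $f(P)\le0$, every other agent $i$ has
$$\frac{u_i(R\setminus P)}{n-1}\ge\frac{u_i(R)}{n},$$
and induction on $R\setminus P$ completes the division.

For the path, each of the at most $n$ steps is a scan taking $O(mn)$ time. For the cake, scan the left end of $R$ and the integer points of $R$. This gives equal or neighbouring points $p,q$ with $f\le0$ at $p$ and $f\ge0$ at $q$. Between them, the functions in the maximum are affine, and we cut at the first point from $p$ towards $q$ where one of them vanishes. For rational input, each cut is an affine function of the previous cut, with coefficients of size polynomial in the original input. Hence bit lengths also stay polynomial. ∎

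## 6 Discussion

None of the three constructions needs separate rules for goods and chores. Signs matter only at the midpoint of the picking sequence, at the two ends of the sweep, and in the agents' totals for the path or cake.

The method of Section 4 cannot extend to three agents as it stands. It produces fractionally Pareto-optimal allocations, and Mackenzie and Suzuki (2026, Theorem 4.3) give an additive instance with three agents and four items in which no such allocation is EF1. As far as we know, the compatibility of EF1 with ordinary PO for mixed items and three or more agents remains open (see Teh, 2026).
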